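\documentclass[10pt,twocolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}
\title{Classification of completely transitive\\ 1-perfect codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A completely transitive $1$-perfect code over an arbitrary finite
alphabet is equivalent to a Hamming code or to one of four additive
codes over alphabets of size $9$ or $27$. In particular, a binary
$1$-perfect code whose automorphism group is transitive on the
codewords and on the coordinates is linear. Completely transitive
extended $1$-perfect binary codes are linear too. If one more orbit is
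allowed, then quadratic switching functions give exponentially many
nonlinear $1$-perfect codes.
\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{n} automorphism of a code preserves the distance from
a word to the code. So, the most one can ask of the automorphism group
is that the words at each given distance from the code form a single
orbit. Codes with this property are called completely transitive. They
were introduced by Sol\'e \cite{Sole} in the binary linear case and by
Giudici and Praeger \cite{GP99} in general, and their classification
has been studied since then; see the surveys \cite{BRZ19,HP}. The first
examples are the Hamming codes. Besides these, there are doubly
exponentially many nonlinear $1$-perfect codes \cite{Vas}, and it is an
old question whether $1$-perfect codes exist over alphabets whose size
is not a prime power. Which $1$-perfect codes are as symmetric as the
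Hamming codes?

We answer this question for all lengths and all alphabets
(Theorem~\ref{th:main}). Apart from the Hamming codes, there are
exactly four completely transitive $1$-perfect codes; they have lengths
$10$, $28$, $91$, and $91$, and none of them is binary. We also settle
the case of extended $1$-perfect binary codes (Theorem~\ref{th:ext}).
For a $1$-perfect code, complete transitivity means that the
automorphism group has two orbits on the space. With three orbits, the
number of codes is already exponential in the length
(Theorem~\ref{th:three}).

Earlier classification results mostly concern codes that correct at
least two errors, see e.g. \cite{BRZ01,GGHP,BH}. There, the stabilizer
of a codeword is transitive on the pairs of coordinates, so one can
start from the list of $2$-homogeneous groups. For a $1$-perfect code,
the definition only gives transitivity on the coordinates. The closest
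work we know is that of Mogilnykh and Solov'eva \cite{MS}. They
constructed nonlinear \emph{extended} $1$-perfect binary codes that are
transitive on the codewords and on the coordinates, and they pointed
out that the Hamming codes were the only known coordinate-transitive
$1$-perfect binary codes. Corollary~\ref{cor} shows that among
transitive codes there are no others. Our main observation is that the
fixed points of a group of symmetries of a tiling again form a tiling,
which forces their number to be a prime power. We combine it with
theorems of Guralnick \cite{Gur} and Kantor \cite{Kan}. These theorems
and the list of $2$-transitive groups, which we also use, depend on the
classification of finite simple groups.

In Section~\ref{s:pre}, we fix notation and collect the facts we need.
The results are stated in Section~\ref{s:main}, where the two shorter
theorems are also proved. Section~\ref{s:proof} is devoted to the
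classification. We finish with an example, a remark, and an open
problem in Section~\ref{s:rem}.

\section{Preliminaries}\label{s:pre}
Let $Q$ be an alphabet of size $q\ge2$, not necessarily a prime power,
with a distinguished symbol $0$. A code $C\subset Q^n$ is
\emph{$1$-perfect} if every ball of radius $1$ in the Hamming metric
contains exactly one codeword. We always assume $n>1$ and
$\bar0\in C$. If a group $H$ acts on a set $X$, then $X^H$ denotes the
set of fixed points.

\subsection{Perfect codes and complete transitivity}
Every isometry of $Q^n$ is a permutation of the coordinates followed by
permutations of the symbols, one for each coordinate. Codes that are
mapped to each other by an isometry are \emph{equivalent}. The
isometries that map $C$ to itself form the group $\Aut(C)$. The code is
\emph{transitive} if it is an orbit of $\Aut(C)$, and \emph{completely
transitive} if any two words at the same distance from $C$ lie in the
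same orbit.

If $C$ is $1$-perfect, then every non-codeword is adjacent to a unique
codeword. Hence $C$ is completely transitive if and only if it is
transitive and the stabilizer of $\bar0$ in $\Aut(C)$ is transitive on
the words of weight $1$. The next lemma is well known \cite{Del}.

\begin{lemma}\label{l:oa}
If $C\subset Q^n$ is $1$-perfect, then $q$ divides $n-1$. In any
$t=(n-1)(q-1)/q$ coordinates, all the $q^t$ tuples occur equally often
among the codewords.
\end{lemma}
\begin{IEEEproof}
Identify $Q$ with $\mathbb Z_q$ and put $N=1+n(q-1)$. Summation over
the balls of radius $1$ multiplies a character of weight $w$ by $N-qw$,
and it turns the indicator function of $C$ into a constant. So, this
nonconstant function is a combination of characters of weights $0$ and
$N/q=t+1$. Both claims follow.
\end{IEEEproof}

We also use that the binary $1$-perfect codes of lengths $3$ and $7$
containing $\bar0$ are linear \cite{Zar}.

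\subsection{Permutation groups}
Recall that the \emph{socle} of a finite group is the product of its
minimal normal subgroups. We need the following known results.

\smallskip\noindent
\textbf{(A)} The socle of a $2$-transitive group is its unique minimal
normal subgroup. It is either elementary abelian and regular, or
nonabelian simple with trivial centralizer in the symmetric group
(Burnside, see \cite[Ch.~4]{DM}). A nonabelian simple group has at most
two nonequivalent actions of a given degree in which it is the socle of
a $2$-transitive group \cite[Theorem~5.3]{Cam}.

\smallskip\noindent
\textbf{(B)} (Guralnick \cite{Gur}.) If a nonabelian simple group $T$
acts transitively on $p^a>1$ points, $p$ prime, then the action is one
of the following:
\begin{itemize}
\item[(i)] the alternating group $A_{p^a}$ in its natural action;
\item[(ii)] $\PSL_r(\ell)$ on the points or the hyperplanes of the
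projective space, $p^a=(\ell^r-1)/(\ell-1)$;
\item[(iii)] $\PSL_2(11)$ or $M_{11}$ on $11$ points, or $M_{23}$ on
$23$ points;
\item[(iv)] $\mathrm{PSU}_4(2)$ on $27$ points.
\end{itemize}
We see from this list that $T$ and $p$ determine the degree and the
number of fixed points of each element. Indeed, when there are two
nonequivalent actions, they are the actions on the points and on the
blocks of a symmetric design. If $p=2$, then the action is the natural
action of $A_{2^a}$ or of $\PSL_2(\ell)$, where $\ell=2^a-1\ge7$ is a
prime.

\smallskip\noindent
\textbf{(C)} (Dickson, see \cite[II.8.27]{Hup}.) Let
$\ell=2^a-1\ge7$ be a prime. A proper subgroup of odd index in
$\PSL_2(\ell)$ is a Sylow $2$-subgroup, of index $\ell(\ell-1)/2$, or
else $\ell=7$ and it is the stabilizer of a point or a line of the Fano
plane.

\smallskip
The next two lemmas are standard; the second one is a case of
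Wielandt's fixed point formula \cite{Wie}.

\begin{lemma}\label{l:socle}
If $Y\le X$ are $2$-transitive groups on the same set and both have
abelian socles, then the socles coincide.
\end{lemma}
\begin{IEEEproof}
Let $Z$ and $Z'$ be the socles of $X$ and $Y$. Then $ZZ'$ is a normal
$p$-subgroup of the $2$-transitive group $ZY$. Its center is nontrivial
and normal in $ZY$, hence transitive. A group that centralizes a
transitive group is semiregular; so, $Z=ZZ'=Z'$.
\end{IEEEproof}

Let $\ell=2^a-1\ge7$ be a prime. The stabilizer of a point of the
projective line in $\PSL_2(\ell)$ is $B=RD$. Here $R$ is the group of
the $\ell$ translations, and $D$ is the group of the $h=(\ell-1)/2$
multiplications by nonzero squares. On the projective line, $R$ and $B$
fix one point, and $D$ fixes two points.

\begin{lemma}\label{l:frob}
If $B$ acts linearly on a finite vector space $X$ over $\F_2$, then
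$|X|/|X^R|=(|X^D|/|X^B|)^h$. In particular, $\dim X\ge h$ if $R$ acts
nontrivially.
\end{lemma}
\begin{IEEEproof}
As $|B|$ is odd, $X=X^R\oplus Y$ for a $B$-invariant subspace $Y$, and
$X^D=X^B\oplus Y^D$. Over the algebraic closure, $Y$ is the direct sum
of the eigenspaces that correspond to the nontrivial characters of $R$.
The group $D$ permutes these characters semiregularly. Hence
$\dim Y=h\dim Y^D$.
\end{IEEEproof}

\subsection{Codes from spreads}
Let $W$ be a finite vector space over a prime field $\F_p$. A
\emph{spread} is a collection $\Sigma=\{U_1,\ldots,U_n\}$, $n>1$, of
subspaces of the same size $q$ such that every nonzero vector lies in
exactly one of them. We say that $\Sigma$ is \emph{transitive} if the
invertible linear maps preserving $\Sigma$ are transitive on
$W\setminus\{0\}$. Following Herzog and Sch\"onheim \cite{HS} (see also
\cite{Lin}), we take $U_i$ as the alphabet of the $i$th coordinate and
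put
\[
C(\Sigma)=\{(x_1,\ldots,x_n): x_i\in U_i,\ x_1+\dots+x_n=0\}.
\]
The \emph{Desarguesian} spread, which consists of the one-dimensional
$\F_q$-subspaces of $\F_q^m$, gives the Hamming code.

\begin{lemma}\label{l:spread}
The code $C(\Sigma)$ is $1$-perfect. If $\Sigma$ is transitive, then
$C(\Sigma)$ is completely transitive.
\end{lemma}
\begin{IEEEproof}
The code is the kernel of the homomorphism $x\mapsto\sum x_i$, which
maps the ball centered at $\bar0$ bijectively onto $W$. So, it is
$1$-perfect and transitive. A linear map $g$ preserving $\Sigma$ acts
on the words by placing $g(x_i)$ in the coordinate with the alphabet
$g(U_i)$. These isometries preserve the code, and for a transitive
spread they are transitive on the words of weight $1$.
\end{IEEEproof}

\smallskip\noindent
\textbf{(D)} (Kantor \cite{Kan}.) A $2$-$(v,k,1)$ design with $2<k<v$
and a $2$-transitive automorphism group is a projective space
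$\mathrm{PG}(d,r)$, an affine space $\mathrm{AG}(d,r)$, a Hermitian or
Ree unital ($v=r^3+1$, $k=r+1$), or one of four exceptional designs.
These are the nearfield affine plane of order $9$, the Hering affine
plane of order $27$, and the two Hering designs \cite{Her} with
$v=3^6$, $k=9$. In the affine spaces and the exceptional designs, the
blocks are the cosets of the members of a spread, and the translations
form the socle of the full automorphism group.

\smallskip
We call the four spreads of the exceptional designs \emph{exceptional}.
They are transitive, non-Desarguesian, and pairwise nonisomorphic.

\begin{lemma}\label{l:kantor}
Every transitive spread is isomorphic to a Desarguesian or an
exceptional one.
\end{lemma}
\begin{IEEEproof}
This is obvious for $q=2$. For $q>2$, the cosets of the members of the
spread form a $2$-transitive $2$-$(v,q,1)$ design in which $v$ and $q$
are powers of the same prime $p$. The design is not $\mathrm{PG}(d,r)$,
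$d\ge2$: by Zsigmondy's theorem, $(r^{d+1}-1)/(r-1)$ equals $63$ or has
a prime divisor that does not divide $r+1$. For a unital,
$v/q=q^2-3q+3$. This is a power of $p$ only if $q=3$, and then the
design is $\mathrm{AG}(2,3)$. In the remaining cases of (D),
Lemma~\ref{l:socle} shows that the translations of $W$ form the socle
of the full automorphism group. Hence the design determines the spread.
\end{IEEEproof}

\section{Main results}\label{s:main}
\subsection{Classification}
The following theorem will be proved in Section~\ref{s:proof}.

\begin{theorem}\label{th:main}
A $1$-perfect code over an arbitrary finite alphabet is completely
transitive if and only if it is equivalent to a Hamming code or to the
code $C(\Sigma)$ of an exceptional spread:
\begin{center}
\begin{tabular}{lccc}
spread & $q$ & $n$ & $|C|$\\ \hline
nearfield plane & $9$ & $10$ & $9^{8}$\\
Hering plane & $27$ & $28$ & $27^{26}$\\
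two Hering designs & $9$ & $91$ & $9^{88}$
\end{tabular}
\end{center}
These four codes are not equivalent to each other or to Hamming codes.
\end{theorem}

\begin{corollary}\label{cor}
If the automorphism group of a binary $1$-perfect code is transitive on
the codewords and on the coordinates, then the code is a Hamming code.
\end{corollary}
\begin{IEEEproof}
The stabilizer of $\bar0$ has index $|C|$, a power of $2$, and $n$ is
odd. So, this stabilizer is transitive on the coordinates, and the code
is completely transitive.
\end{IEEEproof}

\subsection{Extended codes}
Appending the parity bit to a binary $1$-perfect code, we get an
\emph{extended $1$-perfect} code of length $n=2^m$. The analog of
Corollary~\ref{cor} fails for such codes \cite{MS}, but the analog of
Theorem~\ref{th:main} holds.

\begin{theorem}\label{th:ext}
An extended $1$-perfect binary code $C$ is completely transitive if and
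only if it is an extended Hamming code.
\end{theorem}
\begin{IEEEproof}
The ``if'' part is known \cite{Sole}. For the converse, we have to show
that $C$ is linear, and we may assume $n\ge16$. Let $G=\Aut(C)$, and
let $G_{\bar0}$ be the stabilizer of $\bar0$.

Every word of odd weight is adjacent to exactly one codeword; so,
$G_{\bar0}$ is transitive on the coordinates. An orbit of $G_{\bar0}$
on the words of weight $2$ is therefore the edge set of a regular
graph, of degree $k$ say. It defines a $G$-orbit of $|C|nk/2$ pairs
consisting of a codeword and a word at distance $2$ from it. Since $G$
is transitive on the $(n-1)|C|$ non-codewords of even weight, $n-1$
divides $nk/2$, and $k=n-1$. Thus $G_{\bar0}$ is transitive on the
unordered pairs of coordinates. Having even order, it is
$2$-transitive.

Let $E=\{x:x+C=C\}$. The coordinate permutations induced by $G$ form a
group $\Gamma\cong G/E$. It acts transitively on $C/E$ with the point
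stabilizer $G_{\bar0}$; so, the index $|\Gamma:G_{\bar0}|=|C|/|E|$ is a
power of $2$. Let $Z$ be the socle of $\Gamma$.

If $Z$ is nonabelian, then it is $A_n$ or $\PSL_2(n-1)$ by (B), and
$|\Gamma:Z|\le2$. The group $Z\cap G_{\bar0}$ is nontrivial and normal
in $G_{\bar0}$, hence transitive, and its index in $Z$ is a power of
$2$. By (B), it equals $Z$. So, $|C|\le2|E|$, and $C$ is linear.

Now let $Z$ be abelian, so that the coordinates are the vectors of
$\F_2^m$ and $Z$ consists of the translations. Neither $A_n$ (by its
order) nor $\PSL_2(n-1)$ (by Lemma~\ref{l:frob}) embeds in $\GL_m(2)$.
So, the socle of $G_{\bar0}$ is abelian, and $Z\le G_{\bar0}$ by
Lemma~\ref{l:socle}. Being normal in $\Gamma$, the group $Z$ acts
trivially on $C/E$. That is, $x+z(x)\in E$ for all $z\in Z$ and all $x$
in the linear span of $C$. Suppose that $C$ is nonlinear. Then its span
contains a word of weight $2$, and hence all such words. It follows
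that $E$ contains the indicators of all affine planes of $\F_2^m$.
These span the extended Hamming code, whose size is $|C|$. So $C=E$, a
contradiction.
\end{IEEEproof}

\subsection{Codes with three orbits}
\begin{theorem}\label{th:three}
For $N=2^{m+1}-1$, there are at least $2^{N/4-O(\log^2N)}$
nonequivalent transitive binary $1$-perfect codes of length $N$ whose
automorphism groups have exactly three orbits on $\F_2^N$.
\end{theorem}
\begin{IEEEproof}
Let $H$ be a cyclic Hamming code of length $n=2^m-1$. For
$f:H\to\F_2$ with $f(\bar0)=0$, the Vasil'ev code
\[
C_f=\{(x,\,x+c,\,|x|+f(c)): x\in\F_2^n,\ c\in H\},
\]
where $|x|$ is the parity of $x$, is $1$-perfect \cite{Vas}. Krotov and
Potapov \cite[Theorem~1]{KP} proved that $C_f$ is transitive if $f$ is
a polynomial of degree at most $2$. We also use their observation that
exchanging the two halves in the positions of the support of a word $y$
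maps $C_f$ to $C_{f'}$, where $f'(c)=f(c)+\langle y,c\rangle$.

Let $f$ be a linear combination of the forms $\sum_ic_ic_{i+k}$,
$1\le k\le(n-1)/2$, with the indices taken modulo $n$. Then $C_f$ is
preserved by the simultaneous cyclic shift of the two halves and by the
exchanges with $y\in H^\perp$. These permutations generate a group that
is transitive on the first $2n$ coordinates. So, $\Aut(C_f)$ has at
most two orbits on the non-codewords. If the bilinear form
$\beta_f(c,c')=f(c+c')+f(c)+f(c')$ is nonzero on $H$, then $C_f$ is
nonlinear, and there are exactly two such orbits by
Theorem~\ref{th:main}.

The matrix of $\beta_f$ on $\F_2^n$ is a circulant, which we treat as
an element $M$ of $\F_2[X]/(X^n-1)$; different combinations give
different $M$. Let $e$ be the idempotent generator of $H$. If $\beta_f$
vanishes on $H$, then $Me\in H^\perp$, while $M(1-e)$ always lies in a
fixed ideal of dimension $m$. So, there are at most $2^{2m}$ such $M$,
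and we obtain at least $2^{(n-1)/2-2m}$ different forms $\beta_f$ on
$H$.

If two nonlinear codes $C_f$ and $C_{f'}$ from our family are
equivalent, then, by transitivity, they differ by a coordinate
permutation. Both codes span $\{(x,y,z):x+y\in H\}$. Looking at the
words of weights $1$ and $2$ in this span, we see that the permutation
fixes the last coordinate and permutes the pairs $\{i,n+i\}$ according
to a permutation $\rho$ that preserves $H$. Then $f'\circ\rho-f$ is
linear, and $\rho$ maps $\beta_f$ to $\beta_{f'}$. There are
$|\GL_m(2)|<2^{m^2}$ choices of $\rho$, and the bound follows.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:main}}\label{s:proof}
Let $C\subset Q^n$ be a completely transitive $1$-perfect code,
$G=\Aut(C)$, and let $G_{\bar0}$ be the stabilizer of $\bar0$. We first
find a vector space structure on $Q^n$, and then prove that $C$ is a
subspace.

\subsection{The alphabet}
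The $2$-transitivity on the alphabet in the next proof is known
\cite{GGHP}, and the treatment of a nonabelian socle uses the approach
through diagonal subgroups from \cite{GP14,GH}.

\begin{lemma}\label{l:aff}
The number $q$ is a power of a prime $p$. The alphabet of each
coordinate can be made a vector space over $\F_p$, with zero $0$, in
such a way that $G$ consists of affine transformations of $Q^n$.
\end{lemma}
\begin{IEEEproof}
Let $G_i$ be the stabilizer of the $i$th coordinate, and let $L_i$ be
the group that it induces on the symbols of this coordinate. As
$G_{\bar0}$ is transitive on the coordinates, $G=G_iG_{\bar0}$, and
$G_i$ is transitive on $C$. By Lemma~\ref{l:oa}, $L_i$ is transitive.
Since $G_i\cap G_{\bar0}$ is transitive on the nonzero symbols, $L_i$
is $2$-transitive. Denote its socle by $Z_i$. The group $G$ permutes
the groups $Z_i$ transitively by conjugation. If they are abelian, then
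$Z_1\times\dots\times Z_n$ is an elementary abelian group that is
regular on $Q^n$ and normalized by $G$, and we are done.

Suppose that the $Z_i$ are nonabelian. Then $q\ge5$, $n\ge6$, and the
number $t$ from Lemma~\ref{l:oa} satisfies $t\ge4(n-1)/5>n/2$. The
exponent of a prime $r$ in $n!$ is at most $(n-1)/(r-1)$, and $q$ is
divisible by an odd prime or by $8$. So, $q^t$ does not divide $n!$.
But $q^t$ divides $|C|$ and hence $|G|$. Therefore the kernel of the
action of $G$ on the coordinates is nontrivial. Let $M$ be a minimal
normal subgroup of $G$ inside this kernel.

The group $M$ is a direct product of isomorphic simple groups. In every
coordinate $i$, it induces a nontrivial normal subgroup of $L_i$, which
is again a direct product of simple groups and so equals $Z_i$ by (A).
Thus, in every coordinate exactly one simple factor of $M$ acts
nontrivially, and it acts transitively. Each factor acts in at least
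three coordinates, because it moves $\bar0$ to another codeword.

Call two coordinates \emph{linked} if there is a bijection between
their alphabets that commutes with the action of $M$. By (A), such a
bijection is unique, and some two different coordinates are linked. As
$M$ is normal, $G$ permutes the classes of linked coordinates; so, all
classes have the same size $b\ge2$. We identify the alphabets within
each class by these bijections. By uniqueness, $G$ respects the
identification. Since $G$ is transitive on the pairs (codeword, class),
either every codeword is constant on every class, or no codeword is
constant on any class.

The first option contradicts $t\ge2$. In the second one,
Lemma~\ref{l:oa} gives $b>t>n/2$, and so $b=n$. Take a codeword
adjacent to a constant word. It has exactly one coordinate whose symbol
differs from all the others, and its stabilizer must fix this
coordinate. But the stabilizer of a codeword is transitive on the
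coordinates, a contradiction.
\end{IEEEproof}

\subsection{Tilings and fixed points}
A pair $(U,V)$ of subsets of a vector space $W$ is a \emph{tiling} if
every vector is $u+v$ for a unique pair $u\in U$, $v\in V$. The core of
the proof is the following statement.

\begin{proposition}\label{p:til}
Let $(U,V)$ be a tiling of a finite vector space $W$ over $\F_p$, where
$0\in U\cap V$ and $U$ spans $W$. Assume that $V$ is an orbit of a
group $\Gamma$ of affine transformations and that
$U^*=U\setminus\{0\}$ is an orbit of the group of their linear parts.
Then $V$ is a subspace.
\end{proposition}

In this and the next subsections, we suppose that $V$ is not a subspace
and derive a contradiction. We let $\Gamma$ act on $V$ by the affine
transformations, and on $U$ and $W$ by their linear parts. Since
$|U||V|=|W|$, both $|U|$ and $|V|$ are powers of $p$, and $|U^*|$ is
coprime to $p$.

\begin{lemma}\label{l:faith}
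We may assume that $\Gamma$ is faithful on $U$ and on $V$. Then its
socle is a direct product $T_1\times\dots\times T_s$ of nonabelian
simple groups. The sizes of the orbits of each $T_i$ are powers of $p$
on $V$ and coprime to $p$ on $U^*$.
\end{lemma}
\begin{IEEEproof}
The span $\langle V\rangle=\langle V-V\rangle$ is invariant under the
linear parts. It contains a vector $u+v\notin V$, hence an element of
$U^*$, hence all of $U$. So, $V$ spans $W$.

Let $E$ be the subspace of all $w$ such that the translation by $w$
belongs to $\Gamma$. Then $V+E=V$, the set $U$ maps injectively to
$W/E$, and we get a tiling of $W/E$ with the group $\Gamma/E$. It
satisfies the same hypotheses, and $V/E$ is not a subspace. An element
of $\Gamma$ that fixes $U$ pointwise is a translation. An element that
fixes $V/E$ pointwise acts trivially on $W/E$, and so it fixes $U$
pointwise. Thus $\Gamma/E$ is faithful on both sets, and we replace the
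original tiling by its quotient.

The orbits of a normal subgroup of a transitive group have a common
size, which divides the degree. As $|U^*|$ and $|V|$ are coprime, a
normal subgroup of prime power order acts trivially on one of these two
sets, and so it is trivial. Hence all minimal normal subgroups of
$\Gamma$ are nonabelian. The last claim holds because $T_i$ is normal
in the socle, which is normal in $\Gamma$.
\end{IEEEproof}

\begin{lemma}\label{l:fix}
If $H\le\Gamma$ and $V^H\ne\emptyset$, then $|U^H||V^H|=|W^H|$. In
particular, $|U^H|$ and $|V^H|$ are powers of $p$.
\end{lemma}
\begin{IEEEproof}
The vectors fixed by the affine transformations from $H$ form a coset
of the subspace $W^H$. An affine map $g\in H$ with the linear part $g'$
sends $u+v$ to $g'(u)+g(v)$. By the uniqueness of the decomposition,
$u+v$ is fixed by all such maps if and only if $u\in U^H$ and
$v\in V^H$.
\end{IEEEproof}

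\begin{lemma}\label{l:psl}
We have $p=2$. Each $T_i$ is $\PSL_2(\ell_i)$ for a prime
$\ell_i=2^{a_i}-1\ge7$, and it acts on each of its orbits in $V$ as on
the projective line.
\end{lemma}
\begin{IEEEproof}
Let $T=T_i$ have $f$ fixed points and $k\ge1$ nontrivial orbits on $V$.
By (B), these orbits have the same size $p^a$, and an element $g\in T$
has the same number $x(g)$ of fixed points on each of them. By
Lemma~\ref{l:fix}, $f+kx(g)$ is a power of $p$ whenever $x(g)>0$.

Suppose $f>0$. Then $f=p^b$ by Lemma~\ref{l:fix} with $H=T$. So, for
every $g$ with $x(g)>0$, the highest power of $p$ dividing $kx(g)$ is
$p^b$. Comparing with $g=1$, we find that $p^a$ divides $x(g)$. This is
false for a nonidentity element of the stabilizer of a point in a
nontrivial orbit. Hence $f=0$, the number $k$ is a power of $p$, and
\begin{equation}\label{eq:x}
x(g)\text{ is $0$ or a power of $p$ for every }g\in T.
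\end{equation}
We test (\ref{eq:x}) on the list (B).

In case (i), a $3$-cycle has $x=p^a-3\ge2$. If this is a power of $p$,
then $p=3$; but then $x$ is even.

In case (ii) with $r\ge3$, a transvection has
$x=(\ell^{r-1}-1)/(\ell-1)>1$, which is coprime to $p^a=\ell x+1$.

In case (iii), the degree is $p$ and $|T|>p(p-1)$. So, some nonidentity
element has $2\le x<p$.

In case (iv), an element of order $5$ has $x\equiv2\pmod5$ and $x<27$;
so, $x\notin\{0,1,3,9\}$.

Only case (ii) with $r=2$ is left. Here $\ell\ge4$, and a nonidentity
diagonal element has $x=2$. Hence $p=2$, and the claim follows from
(B).
\end{IEEEproof}

\subsection{The groups $\PSL_2(\ell)$}
In every $T_i$, we choose subgroups $B_i=R_iD_i$ as in
Lemma~\ref{l:frob}, and we put $h_i=|D_i|=(\ell_i-1)/2$. The orbits of
$T_i$ on $U^*$ have odd sizes. By (C), a nontrivial orbit has size
$\ell_ih_i$, or it has size $7$ and $\ell_i=7$. The group $R_i$ has no
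fixed points on the nontrivial orbits. The group $D_i$, of odd order,
has no fixed points on an orbit of size $\ell_ih_i$, and it has exactly
one on an orbit of size $7$.

\begin{lemma}\label{l:id}
Let $H=H_1\cdots H_s$, where $H_k\in\{1,R_k,D_k,B_k\}$ for every $k$.
Then $|U^H|$ is a power of $2$. If $H_i=1$, then
\begin{equation}\label{eq:id}
2^{a_i}\frac{|U^H|}{|U^{HT_i}|}
=\left(2\,\frac{|U^{HD_i}|}{|U^{HT_i}|}\right)^{h_i}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The set $V^{H_1\cdots H_{k-1}}$ is a union of orbits of $T_k$, and
$H_k$ fixes a point in each of them. By induction, $V^H\ne\emptyset$,
and Lemma~\ref{l:fix} applies to every group of the given form. If
$H_i=1$, then $T_i$ acts on $U^H$, $V^H$, and $W^H$. By
Lemma~\ref{l:psl},
\[
|V^H|=2^{a_i}|V^{HR_i}|,\qquad |V^{HD_i}|=2|V^{HB_i}|.
\]
Moreover, $U^{HR_i}=U^{HB_i}=U^{HT_i}$. By Lemma~\ref{l:fix}, the two
sides of (\ref{eq:id}) are therefore $|W^H|/|W^{HR_i}|$ and
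$(|W^{HD_i}|/|W^{HB_i}|)^{h_i}$. They are equal by Lemma~\ref{l:frob}
with $X=W^H$.
\end{IEEEproof}

For $u\in U$, let $I(u)$ be the set of all $i$ such that $T_i$ does not
fix $u$. The group $\Gamma$ permutes the $T_i$ and is faithful and
transitive on $U^*$. So, $|I(u)|$ has the same value $j\ge1$ for all
$u\in U^*$. For $I\subset\{1,\ldots,s\}$, we put
\[
K_I=\prod_{k\notin I}B_k,\qquad
U(I)=U^{K_I}=\{u\in U: I(u)\subset I\}.
\]
By Lemma~\ref{l:id}, $|U(I)|$ is a power of $2$.

\begin{lemma}\label{l:j}
We have $j=1$.
\end{lemma}
\begin{IEEEproof}
First assume that $\ell_i>7$ for some $i$, and take $H=K_{\{i\}}$. An
element of $U$ fixed by $D_i$ is fixed by $T_i$; so,
$U^{HD_i}=U^{HT_i}=\{0\}$. Now (\ref{eq:id}) gives
$|U(\{i\})|=2^{h_i-a_i}>1$, and hence $j=1$.

It remains to consider the case when $\ell_i=7$, and so $a_i=h_i=3$,
for all $i$. We may assume that $I(u)=I=\{1,\ldots,j\}$ for some
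$u\in U^*$. For $0\le i\le j$, let $y_i$ be the number of elements of
$U$ fixed by $K_ID_1\cdots D_i$. For $i\in I$, the only element of
$U(I)$ fixed by $T_i$ is $0$. So, (\ref{eq:id}) with
$H=K_ID_1\cdots D_{i-1}$ turns into
\begin{equation}\label{eq:cube}
y_{i-1}=y_i^3,\qquad i=1,\ldots,j.
\end{equation}
Since $y_0>1$, we get $y_j>1$. Thus some nonzero element of $U(I)$ is
fixed by all of $D_1,\ldots,D_j$, and its orbit under each $T_k$ has
size $1$ or $7$. By the transitivity of $\Gamma$, every element of
$U^*$ has the last property. Hence $U(I)\setminus\{0\}$ splits into
$T_1$-orbits of size $7$, each with one point fixed by $D_1$. This
gives $y_1^3-1=7(y_1-1)$, and so $y_1=2$. As $2$ is not a cube,
(\ref{eq:cube}) implies $j=1$.
\end{IEEEproof}

We can now finish the proof of Proposition~\ref{p:til}. Every $T_i$
acts nontrivially on $U$; so, by Lemma~\ref{l:j}, every $|U(\{i\})|$ is
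a power of $2$ greater than $1$. If $s\ge2$, then
\[
|U(\{1,2\})|=|U(\{1\})|+|U(\{2\})|-1
\]
is odd and greater than $1$, which is impossible. Hence $s=1$ and
$T_1\le\Gamma\le\Aut(T_1)=\mathrm{PGL}_2(\ell_1)$. As
$|\Gamma:T_1|\le2$ and $|U^*|$ is odd, $T_1$ is transitive on $U^*$.
So, $|U|$ is $1+\ell_1h_1$ or $8$. The first number is not a power of
$2$, because it exceeds $2$ and $\ell_1\equiv h_1\equiv3\pmod4$.

Thus $|U|=8$. Let $\varphi:\F_2^7\to W$ be the linear map that sends
the seven unit vectors to the elements of $U^*$. It is onto, and
$\varphi^{-1}(V)$ is a $1$-perfect code of length $7$ containing
$\bar0$. Such a code is linear, and so $V$ is a subspace. This
contradiction proves Proposition~\ref{p:til}.

\subsection{End of the proof}
By Lemma~\ref{l:aff}, we can apply Proposition~\ref{p:til} to the space
$Q^n$, where $U$ is the ball of radius $1$ centered at $\bar0$, $V=C$,
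and $\Gamma=G$. So, $C$ is an $\F_p$-subspace of $Q^n$. The ball maps
bijectively onto $Q^n/C$. Hence the images of the $n$ coordinate
subspaces form a spread $\Sigma$ of $Q^n/C$, and $C$ is equivalent to
$C(\Sigma)$. The action of $G_{\bar0}$ shows that $\Sigma$ is
transitive. By Lemma~\ref{l:kantor}, it is Desarguesian or exceptional.
Conversely, all these spreads give completely transitive codes by
Lemma~\ref{l:spread}.

It remains to check that nonisomorphic transitive spreads give
nonequivalent codes. The translations by the codewords of $C(\Sigma)$
and the automorphisms from the proof of Lemma~\ref{l:spread} generate a
subgroup of $\Aut(C(\Sigma))$. In the $i$th coordinate, it induces a
$2$-transitive group whose socle is the translation group of $U_i$. By
Lemma~\ref{l:socle}, this socle is the group $Z_i$ from the proof of
Lemma~\ref{l:aff}, which depends only on the code. If $C(\Sigma)$ and
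$C(\Sigma')$ are equivalent, then some equivalence fixes $\bar0$. It
carries the groups $Z_i$ of one code to those of the other, and so it
is $\F_p$-linear. Passing to the quotients by the codes, we get an
isomorphism between $\Sigma$ and $\Sigma'$. Theorem~\ref{th:main} is
proved.

\section{An example, a remark, and further research}\label{s:rem}
\subsection{The shortest exceptional code}
For $x,a\in\F_9$, put $x\circ a=xa$ if $a$ is a square (possibly zero),
and $x\circ a=x^3a$ otherwise. The nearfield spread of $\F_9^2$
consists of $\{0\}\times\F_9$ and the nine subspaces
$\{(x,x\circ a):x\in\F_9\}$. So, the shortest completely transitive
$1$-perfect code that is not equivalent to a Hamming code has the
coordinates indexed by $\F_9\cup\{\infty\}$ and is given by the checks
\[
\sum_{a\in\F_9}x_a=0,\qquad x_\infty+\sum_{a\in\F_9}x_a\circ a=0.
\]

\subsection{Weaker symmetry}
\begin{remark}
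The hypothesis of Theorem~\ref{th:main} can be stated without
mentioning the orbits on the codewords. If $\Aut(C)$ is transitive on
the complement of a $1$-perfect code $C$, then it is transitive on $C$,
because the map sending a word to the nearest codeword commutes with
the automorphisms.
\end{remark}

For $q>2$, transitivity on the codewords and on the coordinates is
weaker than complete transitivity. For example, it holds for
$C(\Sigma)$ whenever the linear maps preserving $\Sigma$ are transitive
on its members, as in the flag-transitive translation planes. Our proof
does not cover this situation, since it uses transitivity on the words
of weight $1$.

\begin{problem}
Let $q>2$, and let the automorphism group of a $q$-ary $1$-perfect code
be transitive on the codewords and on the coordinates. Is the code
necessarily equivalent to $C(\Sigma)$ for some spread $\Sigma$?
\end{problem}

\end{document}
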